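\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\bar P}
\newcommand{\bq}{\bar Q}
\newcommand{\bb}{\bar B}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the two-step representation\\ of Metropolis--Hastings couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Metropolis--Hastings chains can be coupled by coupling first their proposals and then their
acceptance decisions. O'Leary and Wang proved that every coupling of the transition kernels has this
form. We give a short, self-contained proof of their theorem in its original generality. We draw the
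next states first and then supply a proposal for each chain that did not move. A one-line identity
for a single chain shows that the resulting acceptance rates are correct, and it also proves the
converse. The characterization of maximal couplings follows in a few more lines.
\end{abstract}

\section{Introduction}

Couplings of Markov chains are used to prove convergence bounds, to diagnose convergence in
simulations \cite{Johnson}, and to remove the bias of Monte Carlo estimators \cite{JOA}. For the
Metropolis--Hastings (MH) algorithm, the usual construction has two steps: couple the proposals,
and then couple the decisions to accept them. One can also couple the transition kernels directly,
as in \cite{WOJ}. O'Leary and Wang \cite{OW} showed that the direct approach gives nothing more,
since every kernel coupling has a two-step representation.

Their proof is the only one we know. It builds four sub-probability kernels on the product space, one
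for each pattern of acceptances, from seven auxiliary functions and measures. It then checks their
positivity, their marginals and the transitions they induce, in a chain of six lemmas
\cite[Lemmas 2.5--2.10]{OW}.

In this paper we replace those calculations with an observation about one chain. Suppose that the
proposal has the right law, that the next state has the right law, and that the next state is either
the proposal or the current state. Then the acceptance rate at every other point is forced to be
right, up to a null set. So it is enough to attach a correctly distributed proposal to each
coordinate of a given coupled transition. This takes one auxiliary kernel, and the dependence between
the chains never enters a calculation.

The representation we reach is the one constructed in \cite{OW}; our contribution is the proof.
Extending a coupling by conditional sampling is a standard device, known as gluing or transfer
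\cite[Chapter 1]{Villani}, \cite[Chapter 3]{Thorisson}. Rejected proposals are filled in after the
fact in the data augmentation scheme of Rao, Lin and Dunson \cite{RLD}, and they are redrawn, for a
different purpose, in \cite[Lemma 3.3]{OW}.

Section~\ref{sec:main} states and proves the representation theorem, and Section~\ref{sec:max}
applies it to maximal couplings. Section~\ref{sec:disc} compares the two proofs and notes an
extension. The appendix works through an example.

\section{Metropolis--Hastings kernel couplings}\label{sec:main}

After fixing notation and stating Theorem~\ref{thm:main}, we prove the observation above
(Lemma~\ref{lem:one}) and recall a classical fact about conditional probabilities
(Lemma~\ref{lem:doob}). The proof of the theorem is in Section~\ref{sec:proof}.

\subsection{Notation and setting}

Our setting is that of \cite{OW}. Let $\X$ be a Polish space with Borel $\sigma$-algebra $\F$, and
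let $Q$ be a Markov kernel on $\X$. Let $a:\X^2\to[0,1]$ be such that $a(x,\cdot)$ is
$Q(x,\cdot)$-measurable and $a(x,x)=1$ for every $x$. Write
\[
T_1(x,x')=x',\qquad T_0(x,x')=x
\]
for the results of accepting and rejecting a proposal $x'$ at $x$. A Markov kernel $P$ is the
\emph{MH-like kernel generated by $Q$ and $a$} if $P(x,\cdot)$ is the law of $T_b(x,x')$ when
$x'\sim Q(x,\cdot)$ and, given $x'$, $b$ is Bernoulli with mean $a(x,x')$. In particular,
\begin{equation}\label{eq:P}
P(x,A)=\int_A a(x,x')\,Q(x,\dd x')\qquad\text{for all $A\in\F$ with $x\notin A$.}
\end{equation}
We do not assume densities or reversibility, and $Q(x,\{x\})$ may be positive.

For a Markov kernel $K$ on $\X$, let $\Gamma(K,K)$ be the set of Markov kernels $\bar K$ on $\X^2$
such that $\bar K((x,y),\cdot)$ has marginals $K(x,\cdot)$ and $K(y,\cdot)$ for all $x,y$. An
\emph{acceptance indicator coupling} is a Markov kernel $\bb$ from $\X^2\times\X^2$ to $\{0,1\}^2$.
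Given $\bq\in\Gamma(Q,Q)$, such a $\bb$, and a state pair $(x,y)$, draw
\begin{equation}\label{eq:two}
(x',y')\sim\bq((x,y),\cdot),\qquad\text{then}\qquad (b_x,b_y)\sim\bb((x,y),(x',y'),\cdot).
\end{equation}
We say that $\bq$ and $\bb$ \emph{generate} $\bp$ if
$(T_{b_x}(x,x'),T_{b_y}(y,y'))\sim\bp((x,y),\cdot)$ for all $x,y$. The pair $(x,y)$ is deterministic,
and we omit it from the notation $\PP$.

We use one routine fact about measurability. If $K$ is a Markov kernel and $E$ is product
measurable, then $z\mapsto K(z,\{w:(z,w)\in E\})$ is measurable. Since the diagonal of $\X^2$ is
product measurable, this applies to $x\mapsto P(x,\{x\})$ and $x\mapsto P(x,A\setminus\{x\})$.

\subsection{Main result}

The couplings of Johnson \cite{Johnson} and of Jacob, O'Leary and Atchad\'e \cite{JOA} accept $x'$
with probability $a(x,x')$ whatever the value of $y'$. Wang, O'Leary and Jacob \cite{WOJ} let this
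probability depend on $y'$, and keep it correct only on average. That freedom is enough to produce
every coupling.

\begin{theorem}[{O'Leary and Wang \cite[Theorem 2.2]{OW}}]\label{thm:main}
Let $P$ be the MH-like kernel generated by $Q$ and $a$. A Markov kernel $\bp$ on $\X^2$ belongs to
$\Gamma(P,P)$ if and only if it is generated by some $\bq\in\Gamma(Q,Q)$ and some acceptance
indicator coupling $\bb$ such that, for all $x,y\in\X$, the draws \eqref{eq:two} satisfy
\begin{enumerate}
\item $\PP(b_x=1\mid x')=a(x,x')$ for $Q(x,\cdot)$-almost all $x'$;
\item $\PP(b_y=1\mid y')=a(y,y')$ for $Q(y,\cdot)$-almost all $y'$.
\end{enumerate}
\end{theorem}

\subsection{The acceptance rate of a single chain}

Both directions of the theorem rest on the following equivalence.

\begin{lemma}\label{lem:one}
Fix $x\in\X$. Let $x'\sim Q(x,\cdot)$, let $b$ be any $\{0,1\}$-valued random variable on the same
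probability space, and put $X=T_b(x,x')$. Then $X\sim P(x,\cdot)$ if and only if
$\PP(b=1\mid x')=a(x,x')$ for $Q(x,\cdot)$-almost all $x'\neq x$.
\end{lemma}

\begin{proof}
If $A\in\F$ and $x\notin A$, then $\{X\in A\}=\{x'\in A,\ b=1\}$. By \eqref{eq:P},
\[
\PP(X\in A)-P(x,A)=\int_A\big(\PP(b=1\mid x')-a(x,x')\big)\,Q(x,\dd x').
\]
The left side vanishes for all such $A$ exactly when $X\sim P(x,\cdot)$, because a probability
measure is determined by its restriction to $\X\setminus\{x\}$. The right side vanishes for all such
$A$ exactly when the integrand is zero almost everywhere on $\X\setminus\{x\}$.
\end{proof}

\subsection{Measurable conditional probabilities}

We will take $\bb$ to be the conditional law of the indicators given the proposals. For one pair
$(x,y)$ this exists by the Radon--Nikodym theorem. The next lemma makes it measurable in $(x,y)$ as
well, as the definition of $\bb$ requires. The result and its proof are Doob's (see
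\cite[V.58]{DM}), and we include the proof for completeness.

\begin{lemma}\label{lem:doob}
Let $\Lambda$ be a Markov kernel from a measurable space $Z$ to $W\times I$, where $W$ is Polish and
$I$ is finite. Put $M(z,A)=\Lambda(z,A\times I)$. There is a Markov kernel $B$ from $Z\times W$ to
$I$ such that $\Lambda(z,A\times\{i\})=\int_A B(z,w,\{i\})\,M(z,\dd w)$ for all $z\in Z$, all
$i\in I$ and all Borel $A\subseteq W$.
\end{lemma}

\begin{proof}
Take a refining sequence of finite partitions that generates the Borel sets of $W$, and let $C_n(w)$
be the cell of the $n$th partition containing $w$. Put
\[
B_n(z,w,\{i\})=\frac{\Lambda(z,C_n(w)\times\{i\})}{M(z,C_n(w))},
\]
with $0/0$ read as $1/|I|$. Each $B_n$ is a Markov kernel. Hence so is $B$, defined as $\lim_n B_n$
where the limit exists and as the uniform law elsewhere. Fix $z$, and let $g_i$ be a density of
$\Lambda(z,\cdot\times\{i\})$ with respect to $M(z,\cdot)$. Under $M(z,\cdot)$, the function
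$B_n(z,\cdot,\{i\})$ is the conditional expectation of $g_i$ given the $n$th partition. By L\'evy's
martingale convergence theorem, it converges almost everywhere to $g_i$, for each $i$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The `if' direction is Lemma~\ref{lem:one} applied to each coordinate.

For the `only if' direction, let $\bp\in\Gamma(P,P)$. By \eqref{eq:P},
$A\mapsto Q(x,A)-P(x,A\setminus\{x\})$ is a nonnegative measure, and its total mass is $P(x,\{x\})$.
Let $R(x,\cdot)$ be this measure normalized, or $\delta_x$ if the mass is zero. Then $R$ is a Markov
kernel and
\begin{equation}\label{eq:R}
Q(x,A)=P(x,A\setminus\{x\})+P(x,\{x\})\,R(x,A),\qquad A\in\F.
\end{equation}
Given $(x,y)$, draw $(X,Y)\sim\bp((x,y),\cdot)$, $U\sim R(x,\cdot)$ and $V\sim R(y,\cdot)$
independently. Set
\begin{equation}\label{eq:fill}
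x'=\begin{cases}X&\text{if }X\neq x,\\ U&\text{if }X=x,\end{cases}\qquad
y'=\begin{cases}Y&\text{if }Y\neq y,\\ V&\text{if }Y=y,\end{cases}\qquad
\begin{aligned}b_x&=1(x'=X),\\ b_y&=1(y'=Y).\end{aligned}
\end{equation}

Since $X\sim P(x,\cdot)$, equation \eqref{eq:R} says that $x'\sim Q(x,\cdot)$. We also have
$X=T_{b_x}(x,x')$, because $b_x=1$ means $X=x'$ and $b_x=0$ can occur only when $X=x$.
Lemma~\ref{lem:one} therefore gives Condition 1 for $x'\neq x$. If $x'=x$, then $X=x$ and so
$b_x=1=a(x,x)$. Thus Condition 1 holds. In the same way $y'\sim Q(y,\cdot)$, $Y=T_{b_y}(y,y')$, and
Condition 2 holds.

The quadruple $(x',y',b_x,b_y)$ is a measurable function of $(x,y,X,Y,U,V)$, so its law is a Markov
kernel in $(x,y)$. Let $\bq\in\Gamma(Q,Q)$ be the law of $(x',y')$, and let $\bb$ be the conditional
law of $(b_x,b_y)$ given by Lemma~\ref{lem:doob}, with $Z=W=\X^2$ and $I=\{0,1\}^2$. The draws
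\eqref{eq:two} then have the same joint law as the variables \eqref{eq:fill}. Hence they satisfy
Conditions 1 and 2, and they generate $\bp$.
\end{proof}

\section{Maximal kernel couplings}\label{sec:max}

A coupling $\bp\in\Gamma(P,P)$ is \emph{maximal} if, for all $x,y$, a draw
$(X,Y)\sim\bp((x,y),\cdot)$ has $\PP(X\neq Y)=\|P(x,\cdot)-P(y,\cdot)\|_\TV$. Here
$\|\mu-\nu\|_\TV=\sup_A|\mu(A)-\nu(A)|$. For each $x,y$, let $S_{xy}$ be the positive set of any Hahn
decomposition of $P(x,\cdot)-P(y,\cdot)$, and put
\[
N_{xy}=\{(u,v)\in\X^2: u\neq v\}\setminus(S_{xy}\times S_{xy}^c).
\]

\begin{theorem}[{O'Leary and Wang \cite[Theorem 3.4]{OW}}]\label{thm:max}
A Markov kernel $\bp$ on $\X^2$ is a maximal coupling in $\Gamma(P,P)$ if and only if it is generated
by some $\bq\in\Gamma(Q,Q)$ and $\bb$ that satisfy, for all $x,y$, Conditions 1 and 2 and
\begin{enumerate}
\setcounter{enumi}{2}
\item for $\bq((x,y),\cdot)$-almost all $(x',y')$ and all $i,j\in\{0,1\}$,
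\[
\PP(b_x=i,\ b_y=j\mid x',y')=0\quad\text{whenever}\quad(T_i(x,x'),T_j(y,y'))\in N_{xy}.
\]
\end{enumerate}
\end{theorem}

The four values of $(i,j)$ give Conditions 3--6 of the statement in \cite{OW}.

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $\bp\in\Gamma(P,P)$ is generated by $\bq$ and $\bb$,
and show that it is maximal exactly when Condition 3 holds. Fix $x,y$, write $S=S_{xy}$, and let
$(X,Y)$ be the generated transition. Condition 3 says that $\PP((X,Y)\in N_{xy})=0$. As in the usual
proof of the coupling inequality,
\begin{align*}
\PP(X\neq Y)&=\PP(X\in S,\ Y\notin S)+\PP((X,Y)\in N_{xy}),\\
\|P(x,\cdot)-P(y,\cdot)\|_\TV&=\PP(X\in S,\ Y\notin S)-\PP(X\notin S,\ Y\in S).
\end{align*}
Since $S^c\times S\subseteq N_{xy}$, the two agree if and only if $\PP((X,Y)\in N_{xy})=0$.
\end{proof}

\section{Discussion}\label{sec:disc}

In the notation of \cite[Section 2.4]{OW}, our kernel $R$ is
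$R(x,\cdot)=\beta(x)\delta_x+(1-\beta(x))\mu(x,\cdot)$, and their measure $\Phi_{ij}$ is
$\PP((x',y')\in\cdot\,,\ b_x=i,\ b_y=j)$ under \eqref{eq:fill}. Three things shorten the argument.
The transition $(X,Y)$ is drawn from $\bp$ at the outset, so its joint law needs no checking. The
indicators are read off from the proposals and the transitions, so lazy proposals need no separate
construction. Finally, Lemma~\ref{lem:one} supplies the acceptance rates without computing them.

Lemma~\ref{lem:doob} settles a point left implicit in \cite[Lemma 2.9]{OW}, where the derivatives are
taken one state pair at a time. Some such step is unavoidable, because Theorem~\ref{thm:main} itself
implies the existence of jointly measurable densities. To see this, let $K\le L$ be kernels from a
Polish space $Z$ to a Polish space $W$, with $L$ Markov. On the disjoint union $\X=Z\sqcup W$, put
$Q(z,\cdot)=L(z,\cdot)$ and $Q(w,\cdot)=\delta_w$. For each $z$ separately, let $a(z,\cdot)$ on $W$
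be a $[0,1]$-valued version of $\dd K(z,\cdot)/\dd L(z,\cdot)$, and let $a=1$ elsewhere. The
resulting $P$ is a Markov kernel. Apply the theorem to its independent coupling and fix $w_0\in W$.
By Condition 1, the measurable function $(z,w)\mapsto\bb((z,w_0),(w,w_0),\{1\}\times\{0,1\})$ is a
version of $\dd K(z,\cdot)/\dd L(z,\cdot)$ for every $z$.

Our proof treats each coordinate separately. It therefore applies to any finite number of chains,
each with its own $Q$ and $a$: use \eqref{eq:fill} in every coordinate, and take $I=\{0,1\}^n$ in
Lemma~\ref{lem:doob}. In particular, coupling $n$ chains through their pairs of proposals and
indicators, as Phan, Flamich, Khisti and Asoodeh do in \cite{PFKA}, loses no generality.

\appendix
\section{A simple example}

We apply \eqref{eq:fill} to the example of \cite[Appendix A.1]{OW}. Let $\X=\{1,2\}$, let the
proposals be uniform, and let $a(2,1)=\frac12$ and $a=1$ otherwise. Then
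$P(1,\cdot)=(\frac12,\frac12)$ and $P(2,\cdot)=(\frac14,\frac34)$, so \eqref{eq:R} gives
$R(1,\cdot)=(1,0)$ and $R(2,\cdot)=(\frac13,\frac23)$. Start from $(x,y)=(1,2)$, with $\bp$ as in the
first row below. We always have $x'=X$ and $b_x=1$. When $Y=2$, we record a rejected proposal $y'=1$
with probability $\frac13$, and in all other cases $y'=Y$. This gives the other two rows.
\[
\begin{array}{l|cccc}
(u,v)&(1,1)&(2,1)&(1,2)&(2,2)\\ \hline
\PP((X,Y)=(u,v))&0&1/4&1/2&1/4\\
\PP((x',y')=(u,v))&1/6&1/3&1/3&1/6\\
\PP(b_y=1\mid (x',y')=(u,v))&0&3/4&1&1
\end{array}
\]
The proposal $y'=1$ is accepted with probability $0$ or $\frac34$, depending on $x'$. Its average
acceptance rate is $\frac13\cdot0+\frac23\cdot\frac34=a(2,1)$, as Lemma~\ref{lem:one} guarantees.

\begin{thebibliography}{9}

\bibitem{DM} C.~Dellacherie and P.-A.~Meyer.
\emph{Probabilities and Potential B: Theory of Martingales}. North-Holland, 1982.

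\bibitem{JOA} P.~E.~Jacob, J.~O'Leary and Y.~F.~Atchad\'e.
Unbiased Markov chain Monte Carlo methods with couplings.
\emph{J. R. Stat. Soc. Ser. B} 82 (2020), 543--600.

\bibitem{Johnson} V.~E.~Johnson.
A coupling-regeneration scheme for diagnosing convergence in Markov chain Monte Carlo algorithms.
\emph{J. Amer. Statist. Assoc.} 93 (1998), 238--248.

\bibitem{OW} J.~O'Leary and G.~Wang.
Metropolis--Hastings transition kernel couplings. arXiv:2102.00366, 2021.

\bibitem{PFKA} B.~Phan, G.~Flamich, A.~Khisti and S.~Asoodeh.
Multi-marginal couplings for Metropolis--Hastings. arXiv:2605.12807, 2026.

\bibitem{RLD} V.~Rao, L.~Lin and D.~B.~Dunson.
Data augmentation for models based on rejection sampling.
\emph{Biometrika} 103 (2016), 319--335.

\bibitem{Thorisson} H.~Thorisson.
\emph{Coupling, Stationarity, and Regeneration}. Springer, 2000.

\bibitem{Villani} C.~Villani.
\emph{Optimal Transport: Old and New}. Springer, 2009.

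\bibitem{WOJ} G.~Wang, J.~O'Leary and P.~E.~Jacob.
Maximal couplings of the Metropolis--Hastings algorithm.
\emph{Proceedings of AISTATS}, PMLR 130 (2021), 1225--1233.

\end{thebibliography}

\end{document}
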